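\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\GG}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\var}{\textnormal{-var}}

\begin{document}
\title[Optimal integrable bounds for rough PDEs]{Optimal integrable bounds for semilinear rough partial differential equations with linear diffusion coefficients}
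\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the controlled rough path norm of solutions to parabolic equations with a linear diffusion coefficient of order $\sigma$, driven by a Gaussian rough path. If the Cameron--Martin paths have complementary regularity $\gamma'$, the logarithm of this norm satisfies a Weibull tail bound with exponent $2(\gamma'-\sigma)$. This exponent is optimal, so $\gamma'-\sigma>1/2$ is the exact condition which guarantees moments of all orders. For fractional Brownian motion we also find the optimal dependence on the time horizon and on the order of the moment. Finally, under a condition on the covariance alone, we dispense with complementary regularity and again identify the optimal exponent.
\end{abstract}
\maketitle

\section{Introduction}
We consider the non-autonomous rough evolution equation
\begin{equation}\label{main}
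\dd y_t=[A(t)y_t+F(t,y_t)]\,\dd t+G_ty_t\circ\dd\X_t,\qquad y_0=x\in E_\alpha,\quad t\in[0,T],
\end{equation}
on a scale of Banach spaces. Here $\X$ is a Gaussian rough path of regularity $\gamma$ with $N=\lfloor1/\gamma\rfloor$ levels, $F$ is Lipschitz, and the linear map $G_t$ loses $\sigma<\gamma$ units of spatial regularity. Our aim is to find the best possible tail and moment bounds for the controlled rough path norm $\|y\|_{\mathscr D}$ of the mild solution.

The pathwise theory used here goes back to \cite{GH19,GHT21}; see \cite{VF26} for a recent well-posedness result with $\gamma>1/4$. The closest work to ours is that of Blessing Neam\c tu and Ghani Varzaneh \cite{BGV25}. They treat $\gamma\in(1/4,1/2)$ and assume that Cameron--Martin paths have a weighted variation regularity $\gamma'$ with $\gamma+\gamma'>1$. Their main result \cite[Theorem 4.17]{BGV25} gives
\begin{equation}\label{old}
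\mu\Big(\log\sup_{t\le T}|y_t|_{E_\alpha}>r\Big)\le C\exp\big(-cr^{2(\gamma'-p)}\big),\qquad \frac{\sigma+N\gamma}{N+1}<p<\gamma,
\end{equation}
and hence all moments if $\gamma'-\frac{\sigma+N\gamma}{N+1}>\frac12$. (The estimate is printed there without the logarithm. The proof concerns the logarithm, and the example $\dd y=y\circ\dd X$ shows that it cannot be omitted.) For fractional Brownian motion with Hurst index $H<1/2$ and $\sigma=0$, the exponent in \eqref{old} stays below $2H+5/8$. The finite-dimensional theory \cite{CLL13,FR13,FGGR16} gives $2H+1$.

For $\gamma>1/3$, Ghani Varzaneh and Riedel \cite{GVR25} had already worked with $p$ arbitrarily close to $\sigma$; see also \cite{BGS25}. Their estimates are carried out for bounded nonlinear $G$, for which the H\"older norms of $\X$ enter additively. Linear $G$ is listed among their assumptions as well, but according to \cite{BGV25} the technique does not cover it.

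We prove the following results.
\begin{enumerate}
\item The exponent in \eqref{old} can be replaced by $\kappa=2(\gamma'-\sigma)$, with no loss (Theorem \ref{thm:main}). This holds for every $\gamma\in(0,1)$ and every $p\in(\sigma,\gamma]$. The bound covers $\|y\|_{\mathscr D}$ and the Lipschitz constant of $x\mapsto y$. All moments are therefore finite as soon as $\gamma'-\sigma>1/2$.
\item For fractional Brownian motion we get $\kappa=\min\{1+2H,2\}-2\sigma$, with explicit dependence on $T$ (Corollary \ref{cor:fbm}). In particular, for $H\le1/2$ and $q,T\ge1$,
\[
\log\E\|y\|_{\mathscr D}^q\le C\,T\,q^{1+\frac1{2(H-\sigma)}}.
\]
\item No assumption on the Cameron--Martin space is needed if the covariance has H\"older dominated $\rho$-variation with $\rho<2$. Every exponent below $2/\rho-4\sigma$ is then admissible (Theorem \ref{thm:cov}).
\item None of these exponents can be increased, even for scalar noise and a fixed smooth initial datum (Theorem \ref{thm:lower}). In particular, moments can be infinite in (1) if $\gamma'-\sigma\le1/2$.
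\end{enumerate}
For $\rho\in[3/2,2)$, statement (3) appears to be new even for rough differential equations, since the proofs known to us use complementary Young regularity. Concerning (4), optimality of the exponent $2H+1$ for finite-dimensional equations with bounded vector fields was shown in \cite{BG22,BGW26}. We share with these works the use of Cameron--Martin paths which produce a large displacement at low cost. In our examples the growth comes from the interaction of the noise with the drift at high spatial frequencies.

Section \ref{sec:crp} constructs the rough integral. The main point is to use on each time interval $I$ spatial norms adapted to its length. In these norms the parabolic estimates keep their form, while $G$ has size $|I|^{-\sigma}$. It then suffices that the noise on $I$ is small compared to $|I|^\sigma$, whereas \cite{BGV25} requires it to be small compared to $|I|^p$. The norms are a variant of Peetre's $K$-functional. We combine them with expansions in the style of Davie \cite{Dav08} and with the smoothing argument from the theory of unbounded rough drivers \cite{BG17,DGHT19}.

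Section \ref{sec:sol} proves well-posedness and a pathwise bound in terms of the number of such intervals. Section \ref{sec:gauss} estimates this number by Borell's inequality, following the strategy of Cass, Litterer and Lyons \cite{CLL13}. Section \ref{sec:opt} contains the lower bounds.

\section{Rough integrals in rescaled norms}\label{sec:crp}
\subsection{Parabolic evolution families}
We fix $T\ge1$; a shorter horizon is covered by a linear change of time. We also fix
\[
0\le\sigma<p\le\gamma<1,\qquad \delta\in[0,1),\qquad N=\lfloor1/\gamma\rfloor,\qquad b=(N+1)\gamma,
\]
so that $N\gamma\le1<b$. Only the Banach spaces $E_{\alpha-\beta}$ with $0\le\beta\le b$ occur. We index their norms by the \emph{loss} of regularity,
\[
|x|_\beta:=|x|_{E_{\alpha-\beta}}.
\]
The operators $A(t)$ enter only through their evolution family $(U_{t,s})$, which we assume to be strongly continuous on $E_\alpha$. We write $G_t=(G^1_t,\dots,G^d_t)$.

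\begin{assumption}\label{ass:UG}
There is $M\ge1$ such that for $0\le\beta\le\beta'\le b$ and $0<t-s\le1$ we have $E_{\alpha-\beta}\subseteq E_{\alpha-\beta'}$, $|x|_{\beta'}\le M|x|_\beta$, and
\[
|U_{t,s}x|_\beta\le M(t-s)^{\beta-\beta'}|x|_{\beta'},\qquad
|(U_{t,s}-\Id)x|_{\beta'}\le M(t-s)^{\beta'-\beta}|x|_\beta,
\]
the last inequality being required only for $\beta'-\beta\le1$. Moreover, the maps $G^i_t$ are linear and, for $\beta\le N\gamma$,
\[
|G^i_tx|_{\beta+\sigma}\le M|x|_\beta,\qquad |(G^i_t-G^i_s)x|_{\beta+\sigma}\le M(t-s)^{N\gamma-\beta}|x|_\beta .
\]
\end{assumption}

\begin{remark}
The bounds on $U$ are the ones used in \cite[Section 2.1]{BGV25}. On the complex interpolation scale of that paper, the bounds on $G$ follow by interpolation from the cases $\beta=0$ and $\beta=N\gamma$. The first case is part of \cite[Assumption 3.1]{BGV25}. The second only says that $G_t:E_{\alpha-N\gamma}\to E^d_{\alpha-N\gamma-\sigma}$ is uniformly bounded. This is not listed in that assumption, but it is used in \cite[Lemma 3.3]{BGV25}, where $G$ acts on remainders in $E_{\alpha-N\gamma}$.
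\end{remark}

For a time scale $\ell\in(0,1]$ and $\beta\in[0,b]$ we set
\[
\|x\|_{\beta,\ell}:=\inf\Big\{\sum_i\ell^{-\beta_i}|x_i|_{\beta_i}\ :\ x=\sum_ix_i\text{ is a finite sum},\ \beta_i\in[0,\beta]\Big\}.
\]
This expression is non-increasing in $\beta$. Moreover $\|x\|_{0,\ell}=|x|_0$ and $M^{-1}|x|_\beta\le\|x\|_{\beta,\ell}\le\ell^{-\beta}|x|_\beta$, so it is an equivalent norm on $E_{\alpha-\beta}$.

\begin{lemma}\label{lem:scale}
Let $\tau=(t-s)/\ell\in(0,1]$ and $0\le\beta\le\beta'\le b$. Then
\begin{align}
\|U_{t,s}x\|_{\beta,\ell}&\le M\tau^{\beta-\beta'}\|x\|_{\beta',\ell},\label{U1}\\
\|(U_{t,s}-\Id)x\|_{\beta',\ell}&\le M\tau^{\beta'-\beta}\|x\|_{\beta,\ell}&&\text{if }\beta'-\beta\le1,\label{U2}\\
\|G^i_tx\|_{\beta+\gamma,\ell}&\le M\ell^{-\sigma}\|x\|_{\beta,\ell}&&\text{if }\beta\le N\gamma,\label{G1}\\
\|(G^i_t-G^i_s)x\|_{\beta+\gamma,\ell}&\le M\ell^{-\sigma}\tau^{N\gamma-\beta}\|x\|_{\beta,\ell}&&\text{if }\beta\le N\gamma.\label{G2}
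\end{align}
\end{lemma}
\begin{proof}
We apply Assumption \ref{ass:UG} to each term $x_i$ of a decomposition of $x$. The image of $x_i$ is measured with index $\min\{\beta_i,\beta\}$ for \eqref{U1}, with index $\beta_i+\beta'-\beta$ for \eqref{U2}, and with index $\beta_i+\sigma$ for \eqref{G1} and \eqref{G2}. For \eqref{G2} we also use $(t-s)^{N\gamma-\beta_i}\le\tau^{N\gamma-\beta}$.
\end{proof}

\subsection{Notations}
\begin{enumerate}
\item Unless stated otherwise, constants $c,C$ and those hidden in $\lesssim$ depend only on $M$, $d$ and the fixed exponents. They do not depend on $T$, $\ell$ or $\X$.
\item The letters $I,J$ denote compact subintervals of $[0,T]$ of positive length, and $w(J)=w(s,t)$ for $J=[s,t]$. The $q$-variation of a path $h$ on $J$ is $\|h\|_{q\var;J}$.
\item A \emph{control} is a superadditive function $w\ge0$ such that $w(s,t)\to0$ uniformly as $t-s\to0$. If $w_1,w_2$ are superadditive, so is $w_1^{\theta_1}w_2^{\theta_2}$ for $\theta_i\ge0$ with $\theta_1+\theta_2\ge1$.
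\item We use the classical sewing lemma in the following form, see e.g.\ \cite[Section 2]{FZ18}. Let $\Xi$ take values in a Banach space, with $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le a\,w(s,t)^\theta$ for a control $w$ and some $\theta>1$. Then the Riemann sums of $\Xi$ over $[s,t]$ converge as the mesh tends to zero, and the limit differs from $\Xi_{s,t}$ by at most $C_\theta a\,w(s,t)^\theta$.
\end{enumerate}

\subsection{Rough paths and controlled paths}
Let $\X=(1,\X^1,\dots,\X^N)$ be a continuous multiplicative functional over $\R^d$, not necessarily geometric. We set
\[
w_\X(J):=\sum_{j=1}^N\sup_{\pi}\sum_{[u,v]\in\pi}|\X^j_{u,v}|^{\frac1{j\gamma}},\qquad \|\X\|_J:=w_\X(J)^\gamma,\qquad \varpi(J):=|J|+w_\X(J),
\]
where $\pi$ runs over the partitions of $J$.

\begin{definition}\label{def:N}
We put
\[
[\X]_I:=|I|^{p-\sigma}\sup_{J\subseteq I}|J|^{-p}\|\X\|_J
\]
and call $\X$ \emph{admissible} if $[\X]_{[0,T]}<\infty$. We denote by $\cN(\X)$ the least number of intervals in a partition of $[0,T]$ all of whose intervals satisfy $|I|\le1$ and $[\X]_I\le1$.
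\end{definition}

From now on $\X$ is admissible, so $w_\X$ and $\varpi$ are controls. Clearly
\begin{equation}\label{subdiv}
[\X]_J\le(|J|/|I|)^{p-\sigma}[\X]_I\qquad\text{for }J\subseteq I,
\end{equation}
and hence $T\le\cN(\X)<\infty$. Every $\gamma$-H\"older rough path is admissible. So is every $(p,\gamma)$-rough path in the sense of \cite[Definition 2.4]{BGV25}. Indeed, H\"older's inequality gives $\|\X\|_J\lesssim|J|^pW_{\X,\gamma,p}(J)^{\gamma-p}$ for the weighted variation $W_{\X,\gamma,p}$ defined there.

We define $\GG^0:=\Id$ and, for $1\le j\le N$,
\[
\GG^j_{r;s,t}:=\sum_{i_1,\dots,i_j}\X^{j;i_1\dots i_j}_{s,t}\,G^{i_j}_r\cdots G^{i_1}_r,\qquad \GG^j_{s,t}:=\GG^j_{s;s,t}.
\]
Chen's relation becomes
\begin{equation}\label{chen}
\GG^j_{r;s,t}=\sum_{i=0}^j\GG^i_{r;u,t}\GG^{j-i}_{r;s,u}.
\end{equation}
For $1\le k\le N$ and paths $z^0,\dots,z^{k-1}$ in $E_\alpha$ we write
\[
R^k_{s,t}(z^0,\dots,z^{k-1}):=z^0_t-\sum_{j=0}^{k-1}\GG^j_{s,t}z^j_s,\qquad R^k_{s,t}(y):=R^k_{s,t}(y,\dots,y).
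\]

\begin{definition}\label{def:contr}
A bounded, strongly measurable path $y:I\to E_\alpha$ is \emph{controlled} if there is a control $\tilde w$ with $|R^k_{s,t}(y)|_{k\gamma}\le\tilde w(s,t)^{k\gamma}$ for $1\le k\le N$. For $I=[0,T]$ we set
\[
\|y\|_{\mathscr D}:=\sup_t|y_t|_0+\sum_{k=1}^N\sup_{s<t}\frac{|R^k_{s,t}(y)|_{k\gamma}}{\varpi(s,t)^{k\gamma}}.
\]
\end{definition}

Thus the Gubinelli derivatives are the ones dictated by \eqref{main}. A path which is controlled on two adjacent intervals is controlled on their union. Indeed, if $u$ is the common endpoint and $s<u<t$, then \eqref{chen} gives
\[
R^k_{s,t}(y)=R^k_{u,t}(y)+\sum_{i<k}\GG^i_{s;u,t}R^{k-i}_{s,u}(y)+\sum_{1\le i<k}(\GG^i_{u;u,t}-\GG^i_{s;u,t})y_u,
\]
and each term has the required order by Assumption \ref{ass:UG}.

\begin{definition}
A \emph{frame} $(J,\ell,\varepsilon,w)$ consists of an interval $J$, numbers $\ell\in[|J|,1]$ and $\varepsilon\in(0,1]$, and a control $w$ on $J$ such that
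\[
w(J)\le3,\qquad t-s\le\ell\,w(s,t),\qquad \|\X\|_{[s,t]}\le\varepsilon\ell^\sigma w(s,t)^\gamma\qquad\text{for }[s,t]\subseteq J.
\]
\end{definition}

Within a frame we write $\|\cdot\|_\beta$ for $\|\cdot\|_{\beta,\ell}$. The factors $\ell^{\sigma}$ and $\ell^{-\sigma}$ now cancel. For $r,r',u,v\in[s,t]\subseteq J$, $1\le j\le N$ and $\beta+j\gamma\le b$, Lemma \ref{lem:scale} gives
\begin{align}
\|\GG^j_{r;u,v}x\|_{\beta+j\gamma}&\lesssim\varepsilon\,w(s,t)^{j\gamma}\|x\|_\beta,\label{GG1}\\
\|(\GG^j_{r;u,v}-\GG^j_{r';u,v})x\|_{b}&\lesssim\varepsilon\,w(s,t)^b|x|_0.\label{GG2}
\end{align}
For \eqref{GG2} we exchange the $j$ factors one at a time. The difference $G_r-G_{r'}$ acts at an index at most $(j-1)\gamma$, so it contributes a factor $w(s,t)^{(N+1-j)\gamma}$.

For paths $z^0,\dots,z^N$ in $E_\alpha$ and a bounded, strongly measurable $f$ with values in $E_{\alpha-\delta}$, we define the mild remainder
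\[
R^\natural_{s,t}(z^0,\dots,z^N;f):=z^0_t-U_{t,s}\sum_{j=0}^N\GG^j_{s,t}z^j_s-\int_s^tU_{t,r}f_r\,\dd r .
\]
It dominates all the other remainders.

\begin{lemma}\label{lem:interp}
There is $C_1\ge1$ with the following property. Suppose that in some frame
\[
\max_j\sup_J|z^j|_0\le a,\qquad\ell^{1-\delta}\sup_J|f|_\delta\le a,\qquad\|R^\natural_{s,t}(z^0,\dots,z^N;f)\|_b\le a\,w(s,t)^b
\]
for all $[s,t]\subseteq J$. Then $\|R^k_{s,t}(z^0,\dots,z^{k-1})\|_{k\gamma}\le C_1a\,w(s,t)^{k\gamma}$ for $1\le k\le N$.
\end{lemma}
\begin{proof}
Fix $s<t$ and put $w=w(s,t)\in(0,3]$. We say that a vector $x$ has \emph{order $\beta$} if $\|x\|_\beta\lesssim aw^\beta$. Let $S:=U_{\ell w/3,0}$. By \eqref{U1}, $S$ maps vectors of order $\beta\ge k\gamma$ to vectors of order $k\gamma$. By \eqref{U2} and $k\gamma\le1$, both $\Id-S$ and $U_{t,s}-\Id$ map vectors of order $\beta\le k\gamma$ to vectors of order $k\gamma$.

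The vector $z^0_t$ has order $0$, and $\GG^j_{s,t}z^j_s$ has order $j\gamma$ by \eqref{GG1}. Hence $(\Id-S)R^k_{s,t}$ has order $k\gamma$. To treat $SR^k_{s,t}$ we write
\[
R^k_{s,t}=R^\natural_{s,t}+\sum_{j\ge k}U_{t,s}\GG^j_{s,t}z^j_s+\sum_{j<k}(U_{t,s}-\Id)\GG^j_{s,t}z^j_s+\int_s^tU_{t,r}f_r\,\dd r.
\]
The first three kinds of terms have orders $b$, $j\gamma\ge k\gamma$ and $k\gamma$. For the integral let $\beta=\min\{k\gamma,\delta\}$. Then $1-\delta+\beta\ge k\gamma$ and
\[
\Big\|\int_s^tU_{t,r}f_r\,\dd r\Big\|_{k\gamma}\lesssim\ell^{-\beta}(t-s)^{1-\delta+\beta}\sup_J|f|_\delta\le a\Big(\frac{t-s}\ell\Big)^{1-\delta+\beta}\le aw^{k\gamma}.
\]
Thus $SR^k_{s,t}$ has order $k\gamma$ as well.
\end{proof}

\subsection{Sewing lemma}
We first construct the integral in the weakest space, where $U$ has no singularity. We call a two-parameter family \emph{additive} if $\cI_{s,t}=U_{t,u}\cI_{s,u}+\cI_{u,t}$ for $s\le u\le t$.

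\begin{lemma}\label{lem:sew}
There is $C_2\ge1$ with the following property. Suppose that in some frame, for $1\le i\le N$ and $[s,t]\subseteq J$,
\[
\sup_J|z^i|_0\le a,\qquad\|R^{N+1-i}_{s,t}(z^i,\dots,z^N)\|_{(N+1-i)\gamma}\le a\,w(s,t)^{(N+1-i)\gamma}.
\]
Let $\Xi_{s,t}:=U_{t,s}\sum_{j=1}^N\GG^j_{s,t}z^j_s$. Then the limit $\cI_{s,t}:=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}U_{t,v}\Xi_{u,v}$ over partitions of $[s,t]$ exists in $E_{\alpha-b}$ and is additive. Moreover,
\[
\|\cI_{s,t}-\Xi_{s,t}\|_b\le C_2\varepsilon a\,w(s,t)^b,\qquad\|\cI_{s,t}\|_b\le C_2\varepsilon a.
\]
\end{lemma}
\begin{proof}
By \eqref{chen},
\[
\Xi_{s,t}-U_{t,u}\Xi_{s,u}=U_{t,s}\sum_{i=1}^N\GG^i_{s;u,t}\sum_{k=0}^{N-i}\GG^k_{s,u}z^{i+k}_s.
\]
The inner sum equals $z^i_u-R^{N+1-i}_{s,u}(z^i,\dots,z^N)$. Therefore
\begin{align*}
\Xi_{s,t}-U_{t,u}\Xi_{s,u}-\Xi_{u,t}=\sum_{i=1}^N\Big[&-U_{t,s}\GG^i_{s;u,t}R^{N+1-i}_{s,u}(z^i,\dots,z^N)\\
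&+U_{t,s}(\GG^i_{s;u,t}-\GG^i_{u;u,t})z^i_u+U_{t,u}(U_{u,s}-\Id)\GG^i_{u,t}z^i_u\Big].
\end{align*}
Each of the three terms is $\lesssim\varepsilon a\,w(s,t)^b$ in the norm $\|\cdot\|_b$. This follows from \eqref{GG1} for the first and from \eqref{GG2} for the second. For the third we use \eqref{GG1} and then \eqref{U2} with $\beta=i\gamma$, $\beta'=b$, which is allowed because $b-i\gamma\le1$.

For fixed $t$ we now apply the classical sewing lemma to $(u,v)\mapsto U_{t,v}\Xi_{u,v}$. This gives the limit and the first estimate. Additivity follows by taking partitions which contain $u$. The last estimate follows from $\|\Xi_{s,t}\|_b\lesssim\varepsilon a$.
\end{proof}

If $y$ is controlled, the lemma applies to $z^1=\dots=z^N=y$ on every sufficiently short interval, with $\ell=\varepsilon=1$ and $w=\varpi+\tilde w$. Inserting one point into a partition changes the Riemann sum by $o(1)$ as the mesh tends to zero. Hence
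\begin{equation}\label{integral}
\int_s^tU_{t,r}G_ry_r\circ\dd\X_r:=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}U_{t,u}\sum_{j=1}^N\GG^j_{u,v}y_u
\end{equation}
exists in $E_{\alpha-b}$ on all subintervals and is additive.

To return to $E_\alpha$ we use all time scales at once. Suppose that $|I|\le1$ and $[\X]_I\le\chi\le1$. Every $J\subseteq I$ then carries the \emph{standard frame}
\[
\ell=|J|,\qquad\varepsilon_J=\chi\Big(\frac{|J|}{|I|}\Big)^{p-\sigma},\qquad w_J(s,t)=\frac{t-s}{|J|}+\frac{w_\X(s,t)}{(\varepsilon_J|J|^\sigma)^{1/\gamma}}.
\]
Since $\|\X\|_J\le\varepsilon_J|J|^\sigma$, we have $w_J(J)\le2$.

\begin{lemma}\label{lem:gain}
There is $C_3\ge1$ with the following property. Let $I$ and $\chi$ be as above. Let $\cI$ be additive on $I$, with $\|\cI_{u,v}\|_{b,v-u}\le\varepsilon_{[u,v]}a$ for all $[u,v]\subseteq I$. Then $|\cI_{s,t}|_0\le C_3\varepsilon_{[s,t]}a$, and $t\mapsto\cI_{s,t}$ is continuous in $E_\alpha$.
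\end{lemma}
\begin{proof}
Let $t_k=t-2^{-k}(t-s)$. By additivity,
\[
\cI_{s,t}=\sum_{k<m}U_{t,t_{k+1}}\cI_{t_k,t_{k+1}}+\cI_{t_m,t}.
\]
The last term tends to zero in $E_{\alpha-b}$. Since $t-t_{k+1}=t_{k+1}-t_k$, we can apply \eqref{U1} with $\ell=t_{k+1}-t_k$ and $\tau=1$. It bounds the $k$-th summand in $E_\alpha$ by $M2^{-(k+1)(p-\sigma)}\varepsilon_{[s,t]}a$, which is summable because $p>\sigma$.

Continuity at $s$ follows from this bound. At $t>s$ we write $\cI_{s,t'}=U_{t',r}\cI_{s,r}+\cI_{r,t'}$ with $r<t$ close to $t$. The first term is continuous in $t'$, and the second is uniformly small for $t'$ near $t$.
\end{proof}

\section{Solution theory}\label{sec:sol}
Assumption \ref{ass:UG} and the following condition are in force from now on.

\begin{assumption}\label{ass:F}
The map $F:[0,T]\times E_\alpha\to E_{\alpha-\delta}$ is strongly measurable in time, and
\[
|F(t,0)|_\delta\le M,\qquad|F(t,x)-F(t,x')|_\delta\le M|x-x'|_0.
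\]
\end{assumption}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{main} on $I$ is a controlled path $y$ such that, for $[s,t]\subseteq I$,
\[
y_t=U_{t,s}y_s+\int_s^tU_{t,r}F(r,y_r)\,\dd r+\int_s^tU_{t,r}G_ry_r\circ\dd\X_r .
\]
If $F(r,y_r)$ is replaced by a given bounded $f_r\in E_{\alpha-\delta}$, we speak of a \emph{solution with forcing $f$}.
\end{definition}

By additivity it suffices to require this for $s=\min I$. A solution in the sense of \cite[Definition 3.7]{BGV25} is controlled, with a control of the form $(t-s)^{p/\gamma}\tilde W^{1-p/\gamma}$. Its rough integral is the limit \eqref{integral} along dyadic partitions. It is therefore a solution in our sense, and all bounds below apply to it.

We fix $\chi:=(2\cdot4^NC_1C_2C_3)^{-1}$.

\begin{lemma}\label{lem:apriori}
Let $(J,\ell,\varepsilon,w)$ be a frame with $w(J)\le2$ and $\varepsilon\le\chi$. Let $y$ be a solution on $J$ with forcing $f$, and let $Y=\max\{\sup_J|y|_0,\ \ell^{1-\delta}\sup_J|f|_\delta\}$. Then
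\[
\|R^k_{s,t}(y)\|_{k\gamma}\le C_1Yw(s,t)^{k\gamma},\qquad1\le k\le N.
\]
\end{lemma}
\begin{proof}
Let $\tilde w$ be as in Definition \ref{def:contr}. For small $\eta>0$, the control $w_\eta=w+\eta\tilde w$ also defines a frame. Let $a$ be the least number $\ge Y$ such that $\|R^k_{s,t}(y)\|_{k\gamma}\le a\,w_\eta(s,t)^{k\gamma}$ for all $k,s,t$. It is finite.

The equation says that $R^\natural(y,\dots,y;f)=\cI-\Xi$ in the notation of Lemma \ref{lem:sew}. Lemmas \ref{lem:sew} and \ref{lem:interp} therefore give $a\le C_1\max\{Y,C_2\varepsilon a\}$. Since $C_1C_2\varepsilon<1$, we get $a\le C_1Y$. Now let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $I=[t_0,t_1]$ satisfy $|I|\le1$ and $[\X]_I\le\chi$. For every $x\in E_\alpha$ and every forcing $f$ there is a unique solution with $y_{t_0}=x$. It belongs to $C(I;E_\alpha)$, and
\[
\sup_I|y|_0\lesssim|x|_0+|I|^{1-\delta}\sup_I|f|_\delta.
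\]
\end{proposition}
\begin{proof}
\textbf{Step one: uniqueness.} The difference $y$ of two solutions is a solution with $x=0$ and $f=0$. We apply Lemmas \ref{lem:apriori} and \ref{lem:sew} in every standard frame, and then Lemma \ref{lem:gain}. This gives $\sup_I|y|_0\le C_1C_2C_3\chi\sup_I|y|_0$, so $y=0$.

\textbf{Step two: the Dyson series.} We set $y^n=0$ for $n<0$ and
\[
y^0_t=U_{t,t_0}x+\int_{t_0}^tU_{t,r}f_r\,\dd r,\qquad a_n=2^{-n}\frac M{1-\delta}\Big(|x|_0+|I|^{1-\delta}\sup_I|f|_\delta\Big),\quad n\in\mathbb Z.
\]
Let $f^0=f$ and $f^n=0$ for $n\ne0$. We construct $y^n\in C(I;E_\alpha)$ such that, in every standard frame,
\begin{equation}\label{induction}
\sup_I|y^n|_0\le a_n,\qquad\|R^\natural_{s,t}(y^n,\dots,y^{n-N};f^n)\|_b\le a_nw_J(s,t)^b.
\end{equation}
This holds for $n\le0$, where the mild remainder vanishes.

Let $n\ge1$ and assume \eqref{induction} for all smaller indices. For $1\le i\le N$ we apply Lemma \ref{lem:interp} to $(y^{n-i},\dots,y^{n-i-N};f^{n-i})$, with $a=4^Na_n$ and $k=N+1-i$. It shows that the paths $z^j=y^{n-j}$ satisfy the hypothesis of Lemma \ref{lem:sew} with $a=4^NC_1a_n$. The resulting family $\cI$ does not depend on the frame, and we put $y^n_t=\cI_{t_0,t}$. By additivity $R^\natural(y^n,\dots,y^{n-N};0)=\cI-\Xi$. Lemmas \ref{lem:sew} and \ref{lem:gain} and the choice of $\chi$ give \eqref{induction} and the continuity of $y^n$.

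\textbf{Step three: summation.} The series $y=\sum_ny^n$ converges in $C(I;E_\alpha)$, and $\sup_I|y|_0\le2a_0$. Since $R^\natural$ is linear, $\|R^\natural_{s,t}(y,\dots,y;f)\|_b\le2a_0w_I(s,t)^b$. By Lemma \ref{lem:interp} the path $y$ is controlled. As $b>1$, the sums $\sum_{[u,v]\in\pi}U_{t,v}R^\natural_{u,v}(y,\dots,y;f)$ tend to zero with the mesh. After telescoping, this is the equation in Definition \ref{def:sol}.
\end{proof}

We can now state the main result of this section. We write $y^x$ for the solution starting at $x$.

\begin{theorem}\label{thm:path}
For every admissible $\X$ and every $x\in E_\alpha$, equation \eqref{main} has a unique solution on $[0,T]$. It is continuous in $E_\alpha$, and
\[
\cS(\X):=\sup_x\frac{\|y^x\|_{\mathscr D}}{1+|x|_0}+\sup_{x\ne x'}\sup_{t\le T}\frac{|y^x_t-y^{x'}_t|_0}{|x-x'|_0}\le\exp\big(C\cN(\X)\big).
\]
\end{theorem}
\begin{proof}
Suppose that $[\X]_I\le\chi$ and $|I|\le\ell_0$. Consider the map which sends a bounded measurable path $z$ to the solution on $I$ with a given initial value and forcing $F(\cdot,z)$. By Proposition \ref{prop:lin} it is a $\frac12$-contraction in the supremum norm, if the constant $\ell_0$ is small enough. So \eqref{main} is uniquely solvable on $I$. Moreover, there is a constant $L$ such that any two solutions satisfy
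\[
1+\sup_I|y|_0\le L(1+|y_{\min I}|_0),\qquad\sup_I|y-y'|_0\le L|y_{\min I}-y'_{\min I}|_0.
\]
By \eqref{subdiv}, $[0,T]$ splits into at most $C\cN(\X)$ such intervals. Concatenation gives the global solution, and the same two bounds on $[0,T]$ with $L^{C\cN(\X)}$ in place of $L$.

It remains to show that $|R^k_{s,t}(y)|_{k\gamma}\lesssim(1+\sup|y|_0)\varpi(s,t)^{k\gamma}$. If $\varpi(s,t)\le\chi^{1/\gamma}$, this is Lemma \ref{lem:apriori} in the frame $([s,t],1,\chi,\chi^{-1/\gamma}\varpi)$. Otherwise it follows from the trivial bound $|R^k_{s,t}(y)|_{k\gamma}\lesssim\sup|y|_0\sum_{j<k}\varpi(s,t)^{j\gamma}$.
\end{proof}

\section{Gaussian rough paths}\label{sec:gauss}
Let $\mu$ be the law on $\cW=C([0,T];\R^d)$ of a centered Gaussian process $X$. Let $\cH$ be its Cameron--Martin space and $\mathcal K$ the unit ball of $\cH$. We use Borell's inequality \cite[Theorem 4.3]{Led96} in the form
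\begin{equation}\label{borell}
\mu(B)\ge\tfrac12\quad\Longrightarrow\quad\mu_*(B+u\mathcal K)\ge1-e^{-u^2/2}\qquad(u\ge0),
\end{equation}
where $\mu_*$ is the inner measure.

The quantity $[\X]_{[s,t]}$ is lower semicontinuous in $(\X,s,t)$ for uniform convergence. Hence the sets $\{\cN\le n\}$ are closed and $\cN$ is measurable. All upper bounds for $\cS$ are proved for its majorant $e^{C\cN}$, so they may be read as bounds on outer probabilities and expectations.

\subsection{The optimal exponent}
As in \cite{GVR25,BGV25}, we measure Cameron--Martin paths by the superadditive function
\[
W_h(J):=\sup_\pi\sum_{[u,v]\in\pi}\Big(\frac{|h_v-h_u|}{(v-u)^p}\Big)^{\frac1{\gamma'-p}}.
\]

\begin{assumption}\label{ass:gauss}
The process $X$ has a measurable, weakly geometric lift $\X$ which is almost surely admissible. There are $\gamma'\in(\gamma,1]$ and $\Lambda\in(0,\infty)$ such that the following holds.
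\begin{enumerate}
\item Either $\gamma+\gamma'>1$ or $d=1$. For almost every $\omega$ and all $h\in\cH$, the lift $\X(\omega+h)$ is the translated rough path $T_h\X(\omega)$.
\item For all $h\in\cH$ we have $T^{p-\sigma}W_h(0,T)^{\gamma'-p}\le\Lambda|h|_\cH$.
\end{enumerate}
\end{assumption}

This contains the setting of \cite[Assumption 4.1 and Proposition 4.11(1)]{BGV25}. For the natural lift, the identity in (1) is \cite[Lemma 5.4]{CLL13}. For $d=1$ the lift is $\X^j_{s,t}=(X_t-X_s)^j/j!$, and $T_h\X$ is the lift of $X+h$. We need the standard estimate
\begin{equation}\label{transl}
\|T_h\X\|_J\lesssim\|\X\|_J+\|h\|_{1/\gamma'\var;J}.
\end{equation}
For $\gamma+\gamma'>1$ this is \cite[Theorem 9.33]{FV10}, and for $d=1$ it is the triangle inequality.

\begin{proposition}\label{prop:count}
Under Assumption \ref{ass:gauss}, for almost every $\omega$ and all $h\in\cH$,
\[
\cN(\X(\omega+h))\le C\Big(\cN(\X(\omega))+(\Lambda|h|_\cH)^{\frac1{\gamma'-\sigma}}\Big).
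\]
\end{proposition}
\begin{proof}
H\"older's inequality gives $\|h\|_{1/\gamma'\var;J}\le|J|^pW_h(J)^{\gamma'-p}$. Let $\varphi(t)=W_h(0,t)$, so that $W_h(s,t)\le\varphi(t)-\varphi(s)$. Given $n\ge1$, we cut $[0,T]$ at the points $iT/n$ and $\inf\{t:\varphi(t)\ge i\varphi(T)/n\}$ for $0<i<n$. This produces at most $2n$ intervals $I$ with $|I|\le T/n$. For $J$ in the interior of such an interval we have $W_h(J)\le\varphi(T)/n$, and therefore
\[
\|h\|_{1/\gamma'\var;J}\le|J|^p(\varphi(T)/n)^{\gamma'-p}.
\]
By continuity of $h$, this extends to all $J\subseteq I$. Hence
\[
|I|^{p-\sigma}\sup_{J\subseteq I}|J|^{-p}\|h\|_{1/\gamma'\var;J}\le\Big(\frac Tn\Big)^{p-\sigma}\Big(\frac{\varphi(T)}n\Big)^{\gamma'-p}\le\frac{\Lambda|h|_\cH}{n^{\gamma'-\sigma}}.
\]
Note that $p$ has disappeared from the exponent. Let $n$ be the least positive integer for which the right-hand side is at most one. We take the common refinement of our partition and of one realizing $\cN(\X(\omega))$. By \eqref{transl}, each of its intervals satisfies $|I|\le1$ and $[T_h\X(\omega)]_I\le C$. By \eqref{subdiv}, it suffices to split each of them into a bounded number of equal parts.
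\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:UG}, \ref{ass:F} and \ref{ass:gauss} hold. Put $\kappa=2(\gamma'-\sigma)$ and choose $m$ with $\mu(\cN(\X)\le m)\ge1/2$. Then
\begin{equation}\label{tail}
\mu\big(\log\cS(\X)>r\big)\le\exp\big(-c\,r^\kappa/\Lambda^2\big)\qquad\text{for all }r\ge Cm.
\end{equation}
If $\gamma'-\sigma>1/2$, then $\cS(\X)$ has moments of all orders, and
\begin{equation}\label{moments}
\log\E\,\cS(\X)^q\le C\Big(mq+(\Lambda^2q^\kappa)^{\frac1{\kappa-1}}\Big),\qquad q\ge1.
\end{equation}
The constants $c,C$ depend only on $M,d,\gamma,\gamma',p,\sigma$ and $\delta$.
\end{theorem}
\begin{proof}
Let $B$ be the set where $\cN(\X)\le m$, minus the null set of Proposition \ref{prop:count}. On $B+u\mathcal K$ we have $\cN(\X)\le C(m+(\Lambda u)^{2/\kappa})$. By \eqref{borell}, the random variable $\zeta=\Lambda^{-1}(\cN(\X)/C-m)_+^{\kappa/2}$ satisfies $\mu(\zeta>u)\le e^{-u^2/2}$. Theorem \ref{thm:path} gives
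\[
\log\cS(\X)\le C\big(m+(\Lambda\zeta)^{2/\kappa}\big),
\]
and \eqref{tail} follows. If $\kappa>1$, Young's inequality yields $Cq(\Lambda\zeta)^{2/\kappa}\le\zeta^2/4+C'(\Lambda^2q^\kappa)^{1/(\kappa-1)}$. Since $\E e^{\zeta^2/4}\le2$ and $m\ge1$, we obtain \eqref{moments}.
\end{proof}

\subsection{Fractional Brownian motion}
The spectral representation of fractional Brownian motion gives the following description of $\cH$, see \cite{Pic11}. It consists of the restrictions to $[0,T]$ of functions $h$ in the homogeneous Sobolev space $\dot H^{H+1/2}(\R;\R^d)$ with $h_0=0$. Up to a factor depending only on $H$, the norm $|h|_\cH$ is the least seminorm of such an extension.

\begin{corollary}\label{cor:fbm}
Let $\X$ be the natural lift of fractional Brownian motion with Hurst index $H$. Assume that $\sigma<\gamma<H<1$, and that $\gamma>1/4$ if $d\ge2$. Put $\kappa=\min\{1+2H,2\}-2\sigma$. Then, with constants independent of $T\ge1$,
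\[
\mu\big(\log\cS(\X)>r\big)\le\exp\Big(-c\,\frac{r^\kappa}{T^{2(H-\sigma)}}\Big),\qquad r\ge CT.
\]
If $\sigma<1/2$, then $\log\E\,\cS(\X)^q\le C\,T^{\frac{2(H-\sigma)}{\kappa-1}}q^{\frac\kappa{\kappa-1}}$ for all $q\ge1$.
\end{corollary}
\begin{proof}
We take $\gamma'=\min\{H+1/2,1\}$ and any $p\in(\sigma,\gamma]$. Then Assumption \ref{ass:gauss}(1) holds. Let $|h|_\cH\le1$. We claim that
\begin{equation}\label{morrey}
|h_t-h_s|\lesssim(t-s)^He(s,t)^{\gamma'-H}
\end{equation}
for a superadditive $e$ with $e(0,T)\lesssim1$. For $H<1/2$ this is the fractional Morrey inequality on $[s,t]$, with
\[
e(s,t)=\iint_{[s,t]^2}\frac{|h_u-h_v|^2}{|u-v|^{2+2H}}\,\dd u\,\dd v.
\]
For $H\ge1/2$ it is H\"older's inequality with $e(s,t)=\int_s^t|\dot h|^{1/(1-H)}$, combined with the embedding $\dot H^{H-1/2}(\R)\subseteq L^{1/(1-H)}(\R)$.

By \eqref{morrey}, each summand in $W_h$ is at most a constant times $(v-u)^{\frac{H-p}{\gamma'-p}}e(u,v)^{\frac{\gamma'-H}{\gamma'-p}}$. This function is superadditive. Hence $W_h(0,T)^{\gamma'-p}\lesssim T^{H-p}$, and we may take $\Lambda=CT^{H-\sigma}$.

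Next, \eqref{subdiv} gives
\[
\cN(\X)\le\sum_{0\le k<T}\Big(1+[\X]_{[k,k+1]\cap[0,T]}^{1/(p-\sigma)}\Big).
\]
The lift has stationary increments, and its $\gamma$-H\"older norm on $[0,1]$ has all moments \cite[Chapter 15]{FV10}. So $\E\cN(\X)\lesssim T$, and we may take $m=CT$. We now apply Theorem \ref{thm:main}. The term $mq$ in \eqref{moments} can be absorbed because $2(H-\sigma)\ge\kappa-1$.
\end{proof}

\subsection{Beyond complementary Young regularity}
We now replace Assumption \ref{ass:gauss} by the usual sufficient condition for the existence of a H\"older lift. In this subsection constants may also depend on $T$ and on the process.

\begin{assumption}\label{ass:cov}
The process $X$ starts at zero and has independent components. There is $\rho\in[1,2)$ such that for every $J$ and all partitions $\pi,\pi'$ of $J$,
\[
\sum_{[u,v]\in\pi}\sum_{[u',v']\in\pi'}\big|\E\,(X_v-X_u)\otimes(X_{v'}-X_{u'})\big|^\rho\le C|J|.
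\]
We put $H=1/(2\rho)$ and require $1/4<\gamma<H$.
\end{assumption}

We recall two facts from \cite[Chapter 15]{FV10}; see \cite{FV11} for the comparison of the different notions of two-dimensional variation. First,
\begin{equation}\label{CMrho}
\|h\|_{\rho\var;J}\le C|h|_\cH|J|^H\qquad\text{for }h\in\cH.
\end{equation}
In particular every $h\in\cH$ has a Young lift $S(h)$ with $N\le3$ levels.

Second, fix an orthonormal basis of the Cameron--Martin space of each component. Let $P_n$ be the orthogonal projection onto the span of the first $n$ vectors of each basis. Let $X^{(n)}$ be the corresponding partial sum of the Karhunen--Lo\`eve expansion. Then $S(X^{(n)})$ converges to the natural lift $\X$ in $L^1(\mu)$, for the norm
\[
\|Y\|_{\mathcal B}:=\max_{1\le j\le N}\sup_{s<t}\frac{|Y^j_{s,t}|}{(t-s)^{j\gamma}}.
\]
We choose versions with $X^{(n)}(\omega+h)=X^{(n)}(\omega)+P_nh$. We also pass to a subsequence along which $S(X^{(n)})\to\X$ on a set $\cW_0$ of full measure.

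Young integration may no longer define the mixed integrals of $X$ and $h$. The next lemma rests on the observation that only the terms linear in $h$ cause trouble, and that Gaussian averaging controls them.

\begin{lemma}\label{lem:noCYR}
There is a Borel set $B$ with $\mu(B)\ge1/2$ and the following property. If $\omega\in B$, $u\ge1$, $|h|_\cH\le u$ and $\omega+h\in\cW_0$, then for all $J$,
\[
\|\X(\omega+h)\|_J\le C\big(u^{1/2}|J|^\gamma+\|h\|_{\rho\var;J}\big).
\]
\end{lemma}
\begin{proof}
\textbf{Step one: the linear terms.} For $x,k\in\cH$, the map $\theta\mapsto S(x+\theta k)$ is a polynomial of degree at most three. Let $L(x,k)$ be its derivative at zero. It is linear in $k$, and it is a fixed linear combination of the values at $\theta=0,1,2,3$. Put
\[
\Theta_n:=\sup\big\{\|L(X^{(n)},k)\|_{\mathcal B}:k\in P_n\cH,\ |k|_\cH=1\big\}.
\]
Let $\tilde X^{(n)}$ be an independent copy of $X^{(n)}$. For each such $k$ it is the sum of $\xi k$, with $\xi$ standard normal, and an independent centered vector. Jensen's inequality therefore gives
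\[
\Theta_n\le\sqrt{\pi/2}\;\tilde\E\|L(X^{(n)},\tilde X^{(n)})\|_{\mathcal B}.
\]
Since $X^{(n)}+\theta\tilde X^{(n)}$ has the law of $\sqrt{1+\theta^2}X^{(n)}$, we obtain $\E\Theta_n\lesssim\E\|S(X^{(n)})\|_{\mathcal B}\lesssim1$. By Fatou's lemma, for a large constant $R$ the set
\[
B:=\cW_0\cap\{\liminf_n\Theta_n<R\}\cap\{\|\X\|_{\mathcal B}<R\}
\]
has measure at least $1/2$.

\textbf{Step two: the remaining terms.} Let $\omega\in B$. Consider any of the infinitely many $n$ for which $\Theta_n(\omega)$ and $\|S(X^{(n)}(\omega))\|_{\mathcal B}$ are both below $R$. Put $x=X^{(n)}(\omega)$ and $k=P_nh$, and let
\[
a=a(s,t)=u^{1/2}(t-s)^\gamma,\qquad e=e(s,t)=\|k\|_{\rho\var;[s,t]}.
\]
Then $|S^j(x)_{s,t}|\lesssim a^j$, and $|S^j(k)_{s,t}|\lesssim e^j$ by Young's estimate. For $j\ge2$ we also have $|L^j(x,k)_{s,t}|\le Ru(t-s)^{j\gamma}\lesssim a^j$. This accounts for all terms of $S(x+k)$, except, when $N=3$, the part $Z$ of the third level which is quadratic in $k$.

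Comparing the coefficients of $\theta^2$ in Chen's relation gives
\begin{align*}
Z_{s,t}-Z_{s,r}-Z_{r,t}={}&L^2(x,k)_{s,r}\otimes S^1(k)_{r,t}+S^1(k)_{s,r}\otimes L^2(x,k)_{r,t}\\
&+S^2(k)_{s,r}\otimes S^1(x)_{r,t}+S^1(x)_{s,r}\otimes S^2(k)_{r,t}.
\end{align*}
The right-hand side is $\lesssim a^2e+ae^2$. Now $a^{1/\gamma}$ and $e^{1/(2H)}$ are controls and $H>\gamma$. Hence $(a^2e)^{1/(4\gamma)}+(ae^2)^{1/(4\gamma)}$ is a control. The Riemann sums of $Z$ tend to zero, because $x$ and $k$ have finite $\rho$-variation and $3/\rho>1$. The sewing lemma with exponent $4\gamma>1$ thus yields $|Z_{s,t}|\lesssim a^2e+ae^2$.

Altogether $|S^j(x+k)_{s,t}|\lesssim(a+e)^j$ for $j\le N$. We let $n\to\infty$, using $\omega+h\in\cW_0$ and the convergence $P_nh\to h$ in $\rho$-variation. Since $a^{1/\gamma}$ and $e^{1/\gamma}$ are superadditive, summing over partitions proves the claim.
\end{proof}

\begin{theorem}\label{thm:cov}
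Let Assumptions \ref{ass:UG}, \ref{ass:F} and \ref{ass:cov} hold, and let $\X$ be the natural lift. Then
\[
\mu\big(\log\cS(\X)>r\big)\le C\exp\big(-c\,r^{4(\gamma-\sigma)}\big),\qquad r\ge0.
\]
In particular, $\cS(\X)$ has moments of all orders if $\gamma-\sigma>1/4$.
\end{theorem}

Since $\gamma$ may be arbitrarily close to $H$, this gives every exponent below $4(H-\sigma)=2/\rho-4\sigma$.

\begin{proof}
The quantity $\cS$ does not depend on $p$. We may therefore choose $p\in(\sigma,\gamma]$ with $p-\sigma\le2(H-\gamma)$. Let $\omega,h,u$ be as in Lemma \ref{lem:noCYR}, and let $n=\lceil u^{1/(2(\gamma-\sigma))}\rceil$.

As in Proposition \ref{prop:count}, we cut $[0,T]$ into at most $2n$ intervals $I$ with $|I|\le T/n$ and $\|h\|_{\rho\var;I}^\rho\le\|h\|^\rho_{\rho\var;[0,T]}/n$. Together with \eqref{CMrho}, this gives for $J\subseteq I$
\[
\|h\|_{\rho\var;J}\lesssim u\min\{|J|^H,n^{-2H}\}\le u|J|^pn^{-2(H-p)}.
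\]
Lemma \ref{lem:noCYR} and the inequality $2H-p-\sigma\ge2(\gamma-\sigma)$ now show that
\[
[\X(\omega+h)]_I\lesssim u^{1/2}n^{-(\gamma-\sigma)}+un^{-(2H-p-\sigma)}\le2.
\]
By \eqref{subdiv}, we have $\cN(\X)\le Cu^{1/(2(\gamma-\sigma))}$ on $(B+u\mathcal K)\cap\cW_0$. We conclude by \eqref{borell} and Theorem \ref{thm:path}.
\end{proof}

\begin{remark}
For $\sigma=0$, each interval in Definition \ref{def:N} has $w_\X(I)\le1$. Hence there are at most $(1+1/\theta)\cN(\X)$ non-overlapping intervals with $w_\X\ge\theta$. The proof above therefore also bounds the greedy counting function of \cite{CLL13}, with tail exponent $4\gamma>1$. Combined with the pathwise estimates of that paper, it gives all moments for the Jacobian of a rough differential equation with $C_b^\infty$ vector fields, under Assumption \ref{ass:cov} alone.
\end{remark}

\section{Lower bounds}\label{sec:opt}
In this section $d=1$, $\alpha=0$, and $\X$ is the geometric lift of a $\gamma$-H\"older path with $X_0=0$. Let $\Delta$ be the Dirichlet Laplacian on $(0,\pi)$, with orthonormal eigenfunctions $e_k$. We always write $\lambda=k^2$, and we put $\phi=\sum_{k\ge1}e^{-k}e_k$. We consider the three equations
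\begin{align}
\dd u&=\Delta u\,\dd t+(-\Delta)^\sigma v\circ\dd\X,&\dd v&=2\Delta v\,\dd t+(-\Delta)^\sigma u\circ\dd\X,\label{ex1}\\
\dd u&=\Delta u\,\dd t+(-\Delta)^\sigma u\circ\dd\X,\label{ex2}\\
\dd u&=(\Delta u+v)\,\dd t+(-\Delta)^\sigma u\circ\dd\X,&\dd v&=u\,\dd t.\label{ex3}
\end{align}
In \eqref{ex3} we take $A=\operatorname{diag}(\Delta,-1)$ and $F(u,v)=(v,u+v)$. In each case $E_0$ is an $L^2$ space and $(E_\beta)$ is the scale of fractional powers of $-A$. Assumptions \ref{ass:UG} and \ref{ass:F} hold for every $\gamma>\sigma$, with $M$ independent of $T$. We denote the solution by $y$.

The $k$-th Fourier coefficient $z$ of $y$ solves an equation $\dd z=Bz\,\dd t+\Gamma z\circ\dd\X$ with constant matrices $B,\Gamma$. It is given by the Doss--Sussmann formula
\begin{equation}\label{doss}
z_t=e^{\Gamma X_t}\zeta_t,\qquad\dot\zeta_t=e^{-\Gamma X_t}Be^{\Gamma X_t}\zeta_t.
\end{equation}
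Indeed, this formula implies $z_t=e^{\Gamma(X_t-X_s)}z_s+(t-s)Bz_s+O((t-s)^{1+\gamma})$. So it defines a controlled path with mild remainder $O((t-s)^b)$, which is the unique solution.

We use the following consequence of the Cameron--Martin formula and Jensen's inequality. For every symmetric Borel set $K$ and every $h\in\cH$,
\begin{equation}\label{shift}
\mu(h+K)\ge e^{-|h|_\cH^2/2}\mu(K).
\end{equation}
For $T\in\mathbb N$ and $\eta>0$ we will take
\[
K_k:=\Big\{X:\ \sup_{0\le t\le1}|X_{(i+t)/\lambda}-X_{i/\lambda}|\le\eta\lambda^{-\sigma}\text{ for all integers }0\le i<\lambda T\Big\}.
\]

The next lemma shows that an oscillation of frequency $\lambda$ and amplitude $\lambda^{-\sigma}$ makes the $k$-th mode of \eqref{ex1} grow at rate $\lambda$.

\begin{lemma}\label{lem:res}
There are $g\in C_c^\infty(0,1)$, $\eta>0$, $\nu\in\R^2$ and $k_0$ with the following property. Extend $g$ periodically and put $h_k(t)=\lambda^{-\sigma}g(\lambda t)$. If $T\in\mathbb N$, $k\ge k_0$ and $X\in h_k+K_k$, then the solution of \eqref{ex1} with $y_0=\phi\nu$ satisfies $\log|y_T|_0>\lambda T$.
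\end{lemma}
\begin{proof}
Here $B=-\lambda D$ and $\Gamma=\lambda^\sigma Q$, with $D=\operatorname{diag}(1,2)$ and $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For a bounded measurable $x:[0,1]\to\R$ let
\[
P(x)=e^{Qx(1)}\Psi_1,\qquad\dot\Psi=-e^{-Qx}De^{Qx}\Psi,\quad\Psi_0=\Id.
\]
By \eqref{doss}, we have $z_{(i+1)/\lambda}=P(x_i)z_{i/\lambda}$ with $x_i(t)=\lambda^\sigma(X_{(i+t)/\lambda}-X_{i/\lambda})$. The map $P$ is continuous under bounded pointwise convergence, and $\det P=e^{-3}$.

For $x=a\mathbf 1_{(0,1/2)}$ we have $P(x)=e^{-D/2}e^{-aQ}e^{-D/2}e^{aQ}$. Its trace is
\[
e^{-1}+e^{-2}+(e^{-1/2}-e^{-1})^2\sinh^2a.
\]
Taking $a$ large and approximating, we find $g\in C_c^\infty(0,1)$ with $\operatorname{tr}P(g)>5$. The eigenvalues of $P(g)$ then satisfy $m_1>4$ and $0<m_2<1$.

We work in an eigenbasis of $P(g)$, whose first vector is $\nu$. Choose $\eta$ so that $\sup|x-g|\le\eta$ forces all entries of $P(x)-P(g)$ to have modulus at most $1/2$. For such $x$, if $|z_2|\le|z_1|$ and $z'=P(x)z$, then $|z_1'|\ge3|z_1|$ and $|z_2'|\le2|z_1|$. So the cone $\{|z_2|\le|z_1|\}$ is preserved and the first coordinate is at least tripled.

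If $X\in h_k+K_k$, this applies to each of the $\lambda T$ functions $x_i$. Hence $|y_T|_0\ge ce^{-k}3^{\lambda T}$. This exceeds $e^{\lambda T}$ for all large $k$, uniformly in $T\ge1$.
\end{proof}

\begin{theorem}\label{thm:lower}
In each of the following cases, the stated bound holds for one of the equations \eqref{ex1}--\eqref{ex3}, with a fixed smooth initial datum.
\begin{enumerate}
\item Let $X$ be a fractional Brownian motion with $0\le\sigma<H<1$, and let $\kappa=\min\{1+2H,2\}-2\sigma$. Then, for all $T\in\mathbb N$ and $r\ge T$,
\[
\mu(\log|y_T|_0>r)\ge\exp\Big(-C\frac{r^\kappa}{T^{2(H-\sigma)}}\Big).
\]
\item Let $0\le\sigma<p\le\gamma<\gamma'\le1$. There is a process on $[0,1]$ satisfying Assumption \ref{ass:gauss} such that, for all large $r$,
\[
\mu(\log|y_1|_0>r)\ge\exp\big(-Cr^{2(\gamma'-\sigma)}\big).
\]
\item Let $\rho\in[1,2)$ and $0\le\sigma<H=1/(2\rho)$. There is a process on $[0,1]$ satisfying Assumption \ref{ass:cov} such that, for all large $r$,
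\[
\mu(\log|y_1|_0>r)\ge\exp\big(-Cr^{4(H-\sigma)}\log^4r\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(1)} Let $k\ge k_0$ be minimal with $\lambda T\ge r$, so that $\lambda\lesssim r/T$.

For $H\le1/2$ we use \eqref{ex1} and Lemma \ref{lem:res}. The function $h_k\mathbf 1_{[0,T]}$ is smooth. Its squared $L^2$ norm is $\lesssim T\lambda^{-2\sigma}$, and that of its derivative is $\lesssim T\lambda^{2-2\sigma}$. Interpolation gives $|h_k|_\cH^2\lesssim T\lambda^{1+2H-2\sigma}=T\lambda^\kappa$.

The Gaussian correlation inequality \cite{Roy14} states that $\mu(K\cap K')\ge\mu(K)\mu(K')$ for closed, symmetric, convex sets. With self-similarity and stationarity of increments it yields
\[
\mu(K_k)\ge\mu\Big(\sup_{[0,1]}|X|\le\eta\lambda^{H-\sigma}\Big)^{\lambda T}\ge e^{-C\lambda T}.
\]
Since $\kappa>1$, \eqref{shift} gives $\mu(h_k+K_k)\ge\exp(-CT\lambda^\kappa)$. This proves the claim, because $\kappa-1=2(H-\sigma)$.

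For $H>1/2$ we use \eqref{ex2} with $y_0=\phi$. Then $\log|y_T|_0\ge-k-\lambda T+\lambda^\sigma X_T$, which exceeds $\lambda T$ if $X_T>3\lambda^{1-\sigma}T$. This event has probability at least $\exp(-C\lambda^{2-2\sigma}T^{2-2H})$, as required.

\textbf{(2)} For $\gamma'=1$ we take a fractional Brownian motion with $H>\max\{\gamma,1/2\}$ and use (1). For $\gamma'<1$ we use \eqref{ex1} and
\[
X_t=\sum_{j\ge0}\xi_j4^{-j\gamma'}g(4^jt),
\]
where the $\xi_j$ are independent standard normal variables. For $\theta\in(0,1)$ we have
\[
\sum_j4^{-j\theta}|g(4^jt)-g(4^js)|\lesssim\sum_j4^{-j\theta}\min\{1,4^j|t-s|\}\lesssim|t-s|^\theta.
\]
So $X$ is almost surely H\"older continuous of every order below $\gamma'$. In particular it is admissible, and $\mu(K_k)\to1$.

The elements of $\cH$ arise by replacing $(\xi_j)$ by a sequence in $\ell^2$, and $|h|_\cH$ is the least norm of such a sequence. Hence $|h_t-h_s|\lesssim|h|_\cH|t-s|^{\gamma'}$, which implies Assumption \ref{ass:gauss}. For $k=2^j$ we have $|h_k|_\cH\le\lambda^{\gamma'-\sigma}$. By Lemma \ref{lem:res} and \eqref{shift},
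\[
\mu(\log|y_1|_0>\lambda)\ge\tfrac12\exp\big(-\tfrac12\lambda^{2(\gamma'-\sigma)}\big)
\]
for all large $\lambda=4^j$. We choose $j$ minimal with $4^j\ge r$.

\textbf{(3)} Let $\psi\in C_c^\infty(0,1)$ take values in $[0,1]$, vanish on $[0,1/4]$ and equal one on $[1/2,3/4]$. With $k=2^j$ and $\lambda=k^2$ we put
\[
f_j(t)=\sum_{i=0}^{k-1}\psi\big(\lambda(t-i/k)\big),\qquad X=\sum_{j\ge1}\xi_j\,j^{-1}4^{-jH}f_j.
\]
We claim that $\lambda^{-H}\|f_j\|_{\rho\var;J}\lesssim|J|^H$. For $|J|\le1/\lambda$ this follows from $|\dot f_j|\lesssim\lambda$. A longer interval meets at most $2+k|J|$ bumps, so the left-hand side is $\lesssim(2/k+|J|)^{2H}\lesssim|J|^H$.

The covariance of $X$ is $\sum_jj^{-2}4^{-2jH}f_j\otimes f_j$. Assumption \ref{ass:cov} therefore follows from the claim and Minkowski's inequality. The paths are H\"older continuous of every order below $H$, so again $\mu(K_k)\to1$.

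We use \eqref{ex3} with $y_0=(0,\phi)$, and we write $(u,v)$ for its $k$-th Fourier coefficient. The matrix of the ordinary differential equation in \eqref{doss} has nonnegative off-diagonal entries. Hence $u,v\ge0$, the function $v$ is non-decreasing, and
\[
\dot v_t=u_t=\int_0^te^{-\lambda(t-s)+\lambda^\sigma(X_t-X_s)}v_s\,\dd s.
\]
Let $h=3\lambda^{-\sigma}(\log\lambda)f_j$, so that $|h|_\cH\lesssim j^2k^{2(H-\sigma)}$. Suppose that $X\in h+K_k$. If $s$ lies in the first quarter and $t$ in the third quarter of $[i/k,i/k+1/\lambda]$, then $\lambda^\sigma(X_t-X_s)\ge3\log\lambda-2\eta$. Consequently, for large $k$,
\[
v_{(i+1)/k}\ge(4\lambda)^{-2}e^{-1-2\eta}\lambda^3\,v_{i/k}\ge e^3v_{i/k}.
\]
Thus $\log|y_1|_0\ge-k+3k>k$. By \eqref{shift}, this has probability at least $\frac12\exp(-Cj^4k^{4(H-\sigma)})$. We choose $j$ minimal with $2^j\ge r$.
\end{proof}

\begin{remark}
The inequality $\E|y_T|_0^q\ge e^{qr}\mu(\log|y_T|_0>r)$ turns these estimates into statements about moments.
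\begin{enumerate}
\item In case (1) with $\sigma<1/2$, we choose $r=(qT^{2(H-\sigma)}/2C)^{1/(\kappa-1)}$. For large $q$, uniformly in $T\in\mathbb N$, we obtain
\[
\log\E|y_T|_0^q\ge c\,T^{\frac{2(H-\sigma)}{\kappa-1}}q^{\frac\kappa{\kappa-1}}.
\]
So both powers in the moment bound of Corollary \ref{cor:fbm} are optimal.
\item In case (2), all sufficiently high moments are infinite if $\gamma'-\sigma=1/2$. All positive moments are infinite if $\gamma'-\sigma<1/2$. This includes parameters with $\gamma\in(1/4,1/2)$ and $\gamma+\gamma'>1$. So the condition in Theorem \ref{thm:main} cannot be weakened.
\item In case (3), all positive moments are infinite if $\sigma>H-1/4$. By Theorem \ref{thm:cov}, all are finite if $\sigma<H-1/4$. We do not decide the borderline case $\sigma=H-1/4$.
\end{enumerate}
\end{remark}

\end{document}
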